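\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\def\dV{\mathrm{dvol}}
\def\Rm{\mathrm{Rm}}
\def\R{\mathbb{R}}
\def\gE{g_{\mathrm{Eucl}}}

\title[Small mass and $L^2$-curvature via spinors]{A spinor proof that $3$-manifolds with small mass and $L^2$-curvature are almost Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.T. Yau asked whether an asymptotically flat $3$-manifold with non-negative scalar curvature must be bilipschitz to $\R^3$ once the product of its mass and its $L^2$-curvature is small. C. Dong and A. Song recently showed that it must, with a bilipschitz constant close to $1$. We give a short proof of their theorem, with an explicit rate, from Witten's mass formula and the Poincar\'e lemma.
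\end{abstract}

\maketitle

\section{Introduction}

By the Positive Mass Theorem of Schoen--Yau \cite{SY79} and Witten \cite{Wit81}, every end of a complete asymptotically flat $3$-manifold with non-negative scalar curvature has non-negative ADM mass, and only Euclidean space has an end of mass zero. Small mass alone gives no bilipschitz control, as the Schwarzschild metrics show. Yau asked whether an integral curvature bound restores it.

\begin{prob}[{\cite[Problem 17]{Yau93}}]\label{prob}
Suppose that such a manifold $(M,g)$ is scaled so that its curvature tensor has $L^2$-norm one, and that its mass is then small. Must $(M,g)$ be diffeomorphic to $\R^3$ by a bilipschitz map?
\end{prob}

Dong and Song solved Problem \ref{prob} in \cite{DS26}. Their starting point is their resolution \cite{DS25} of the stability conjecture of Huisken and Ilmanen \cite{HI01}, which rests on the harmonic function method of \cite{BKKS22}. They combine it with volume comparison under integral curvature bounds \cite{PW97}, D. Yang's harmonic radius estimate and local Ricci flow \cite{Yan92}, a compactness argument, and the Penrose inequality.

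Spinors were first applied to the stability question by Bray and Finster \cite{BF02}, who bounded the curvature outside a small set in terms of the mass and the isoperimetric constant; see also \cite{FK02}. Recent stability results in higher dimensions include \cite{BX26}, which uses spinors and a lower Ricci bound, and \cite{WZ26}. In Problem \ref{prob} no isoperimetric, Sobolev or non-collapsing constant is given, and this is the main difficulty.

The purpose of this note is to give a direct proof of the theorem of Dong and Song, in the following form.

\begin{thm}\label{main}
There is a universal constant $c>0$ with the following property. Let $\epsilon\in(0,1]$, and let $(M,g)$ be a complete asymptotically flat $3$-manifold with non-negative scalar curvature. If the ADM mass $m(g)$ of one of its ends satisfies
\[
m(g)\int_M|\Rm_g|^2\,\dV_g\le c\,\epsilon^6,
\]
then there is a diffeomorphism $\phi:M\to\R^3$ with
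\[
(1-\epsilon)g\le\phi^*\gE\le(1+\epsilon)g .
\]
\end{thm}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1.1]{DS26}, where it is assumed that $\int_M|\Rm_g|^2\le1$ and $m(g)\le\epsilon_0(\epsilon)$: take $\epsilon_0(\epsilon)=c\min\{\epsilon,1\}^6$. The exponent $6$ is improved to $4$ in Remark \ref{rate}. A remark in \cite{DS26} also states a variant for $L^p$-curvature with $p>\frac32$, which we do not treat.
\end{rmk}

Apart from textbook facts, the only result we use is Witten's mass formula. The argument goes as follows. Witten's spinor $\psi$ satisfies $|\psi|\le1$, and the mass bounds $\nabla\psi$ in $L^2$. Two integrations by parts, which need no Sobolev inequality, show that the $L^2$-curvature bounds $\nabla\psi$ in $L^4$. So $\psi$ defines a coframe $\theta$, possibly degenerate, whose derivative is controlled in $L^2\cap L^4$. We look for a map $F$ to $\R^3$ with $dF$ close to $\theta$. Since $2<3<4$, the Poincar\'e lemma improves any such chart to a much better one, provided that its image contains a fixed cone at each of its points. We construct open sets $\Omega_t$, starting from a half-space in the end, on which this cone condition holds automatically. The flow of one vector field carries $\Omega_{t+s}$ into $\Omega_t$. By alternately composing with this flow and improving, we extend the chart over any compact set with no loss in the constants.

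Several of these ideas have earlier sources. The bound $|\psi|\le 1$ and the idea of estimating $\nabla^2\psi$ in $L^2$ are in \cite{BF02}. The passage to $L^4$ is the Gagliardo--Nirenberg inequality, proved as in \cite[Section 12]{Ham82}. The frame attached to Witten's spinor is classical, see \cite{Fra91}. Averaged homotopy operators appear in \cite{IL93}, and conic ones in \cite{IMOT25}. Almost closed coframes are integrated to bilipschitz coordinates in \cite{HK11} and, by a continuity method for metrics on $\R^n$, in \cite{MR25}. Propagating a self-improving estimate inward from infinity is also the scheme of \cite{DS26}. Our contribution is to do this on the sets $\Omega_t$, which are modelled on domains of dependence in Lorentzian geometry, and so to dispense with any separate non-collapsing or regularity theory.

\section{Preliminaries}

The letter $C$ stands for universal constants. For a tensor field $\omega$ we write
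\[
N(\omega):=\|\omega\|_{L^2}^{1/3}\,\|\omega\|_{L^4}^{2/3}.
\]
Let $e_3=(0,0,1)$, and let $B_s\subset\R^3$ be the closed ball of radius $s$ \emph{centered at $e_3$}.

\subsection{The Poincar\'e lemma along cones}

\begin{lem}\label{cone}
Let $U\subset\R^3$ be a non-empty open set such that
\begin{equation}\label{conecond}
y+ra\in U\quad\text{for all } y\in U,\ r\ge0,\ a\in B_{1/4}.
\end{equation}
\begin{enumerate}
\item $U$ is simply connected, and any $y,y'\in U$ are joined in $U$ by a path of length at most $9|y-y'|$.
\item Let $w$ be a smooth function on $U$ with $dw\in L^2\cap L^4$, which tends to $1$ along each ray in \eqref{conecond}. Then $|w-1|\le CN(dw)$.
\item Let $\alpha$ be a smooth $1$-form on $U$ with $d\alpha\in L^2\cap L^4$. Then there is a smooth function $u$ on $U$ with $|du-\alpha|\le CN(d\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r\ge4|y-y'|$, then $y+re_3$ lies in the convex cone $\{y'+r'a: r'\ge0,\ a\in B_{1/4}\}\subset U$. Hence any loop can be translated within $U$ into a convex subset of $U$. The broken line from $y$ to $y'$ through $y+4|y-y'|e_3$ completes the proof of (1).

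For $\omega\in L^2\cap L^4(U)$, $y\in U$ and $p\in\{2,4\}$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_{B_{1/4}}|\omega|(y+ra)\,da\le Cr^{-3/p}\|\omega\|_{L^p}.
\end{equation}
Using for each $r$ the better of these two bounds, we get
\begin{equation}\label{potential}
\int_0^\infty\!\!\int_{B_{1/4}}|\omega|(y+ra)\,da\,dr\le CN(\omega).
\end{equation}
Now (2) follows by averaging $|w(y)-1|\le\frac54\int_0^\infty|dw|(y+ra)\,dr$ over $a\in B_{1/4}$.

For (3), let $\omega=d\alpha$, fix a smooth probability density $\rho$ supported in $B_{1/4}$, and set
\[
\beta_T(y):=-\int_0^T\!\!\int\rho(a)\,(\iota_a\omega)(y+ra)\,da\,dr .
\]
For $r\ge1$, each derivative in $y$ can be moved onto $a\rho(a)$ by an integration by parts in $a$, which produces a factor $r^{-1}$. So by \eqref{holder} with $p=2$, the forms $\beta_T$ converge locally smoothly to a form $\beta$ as $T\to\infty$. By \eqref{potential}, $|\beta|\le CN(\omega)$. Since $\omega$ is closed, Cartan's formula gives $(d\iota_a\omega)(y+ra)=\frac{d}{dr}\omega(y+ra)$, so that
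\[
d\beta_T(y)=\omega(y)-\int\rho(a)\,\omega(y+Ta)\,da .
\]
The last term tends to $0$ by \eqref{holder}. Thus $\alpha-\beta$ is closed, and by (1) it is exact.
\end{proof}

\subsection{ADM mass and harmonic spinors}

We use the same notion of asymptotic flatness as \cite{DS26}. The manifold $(M,g)$ is smooth, connected, orientable and complete, and its scalar curvature $R_g$ is integrable. Outside a compact set it consists of finitely many ends. Each end has coordinates $x$ ranging over the exterior of the unit ball of $\R^3$, in which $\partial^l(g_{ij}-\delta_{ij})=O(|x|^{-\sigma-|l|})$ for $|l|\le2$ and some $\sigma>\frac12$. We choose one end, reserve the letter $x$ for its coordinates, and orient $M$ accordingly. Its mass is
\[
m(g)=\frac1{16\pi}\lim_{r\to\infty}\int_{|x|=r}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x_j}{r}\,dA .
\]

Every oriented $3$-manifold is spin, and we fix a spin structure. Identify $\R^3$ with the imaginary quaternions and $\mathrm{Spin}(3)$ with the unit quaternions. In a local spin frame, a tangent vector $v$ is an imaginary quaternion, a spinor $\psi$ is a quaternion, and Clifford multiplication is the product $v\psi$. A change of frame acts by
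\begin{equation}\label{gauge}
v\mapsto qv\bar q,\qquad \psi\mapsto q\psi,\qquad |q|=1.
\end{equation}
The ends are simply connected, so the orthonormalized coordinate frames lift to spin frames there. Let $\psi_0$ be a smooth spinor field which, near infinity, equals $1$ in this frame on the chosen end and vanishes on the other ends. Let $D$ be the Dirac operator. The following theorem is due to Witten \cite{Wit81}; for proofs see \cite{PT82,Bar86} and, in this generality, \cite[Chapter 5]{Lee19}.

\begin{thm}\label{witten}
If $(M,g)$ is asymptotically flat and $R_g\ge0$, then there is a smooth spinor field $\psi$ with $D\psi=0$, $\psi-\psi_0\in L^6$ and
\[
\int_M\Big(|\nabla\psi|^2+\frac14R_g|\psi|^2\Big)\dV_g=4\pi\, m(g).
\]
\end{thm}

By the Lichnerowicz formula,
\begin{equation}\label{lich}
\nabla^*\nabla\psi+\tfrac14R_g\psi=0 .
\end{equation}
In the frames on the ends, \eqref{lich} is a uniformly elliptic system with Lipschitz leading coefficients and bounded lower order coefficients, and $\psi-\psi_0$ solves it up to an error $O(|x|^{-2-\sigma})$. The interior $W^{2,6}$ estimate on unit balls therefore gives
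\begin{equation}\label{decay}
|\psi-\psi_0|+|\nabla\psi|\to0\quad\text{at infinity}.
\end{equation}

\section{An almost parallel coframe}

From now on $(M,g)$ is asymptotically flat with $R_g\ge0$, and $\psi$ is given by Theorem \ref{witten}.

\begin{lem}\label{L4}
We have $|\psi|\le1$ and $\|\nabla\psi\|_{L^4}^2\le C\|\nabla^2\psi\|_{L^2}\le C\|\Rm_g\|_{L^2}$.
\end{lem}

\begin{proof}
By \eqref{lich}, $\Delta|\psi|^2=2|\nabla\psi|^2+\frac12R_g|\psi|^2\ge0$. The maximum principle and \eqref{decay} give $|\psi|\le1$.

For a compactly supported spinor-valued $1$-form $\xi$, the Weitzenb\"ock formula gives
\[
\int_M|\nabla\xi|^2\le\int_M\Big(|d^\nabla\xi|^2+|\operatorname{div}\xi|^2+C|\Rm_g||\xi|^2\Big).
\]
Take $\xi=\eta\nabla\psi$, where the cutoff functions $\eta$ increase to $1$ and $\sup|\nabla\eta|\to0$. The terms containing $\nabla\eta$ disappear in the limit because $\nabla\psi\in L^2$. Moreover $d^\nabla\nabla\psi$ is the spin curvature applied to $\psi$, and $\operatorname{div}\nabla\psi=\frac14R_g\psi$, so both are bounded by $C|\Rm_g|$. Hence
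\begin{equation}\label{H2}
\|\nabla^2\psi\|_{L^2}^2\le C\|\Rm_g\|_{L^2}^2+C\|\Rm_g\|_{L^2}\|\nabla\psi\|_{L^4}^2 .
\end{equation}
The right side is finite, since $\Rm_g\in L^2$ and $\nabla\psi\in L^2\cap L^\infty$. We integrate by parts again with the same cutoffs, whose error is now at most $\sup|\nabla\eta|\int_M|\nabla\psi|^3\to0$. As $|\psi|\le1$, we find
\[
\int_M|\nabla\psi|^4=-\int_M\big\langle\psi,\operatorname{div}(|\nabla\psi|^2\nabla\psi)\big\rangle\le C\|\nabla\psi\|_{L^4}^2\|\nabla^2\psi\|_{L^2}.
\]
This is the first inequality. Inserting it in \eqref{H2} gives the second.
\end{proof}

Define a smooth $\R^3$-valued $1$-form $\theta$ and a smooth function $\lambda$ on $M$ by
\[
\theta(v):=\bar\psi\, v\,\psi,\qquad\lambda:=|\psi|^2 .
\]
By \eqref{gauge}, these do not depend on the frame. We measure $\R^3$-valued $1$-forms in the operator norm, and $\nabla\theta$ in the Hilbert--Schmidt norm.

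\begin{prop}\label{coframe}
The form $\theta$ has the following properties.
\begin{enumerate}
\item $|\theta(v)|=\lambda|v|$ for all $v$, with $0\le\lambda\le1$ and $|d\lambda|\le|\nabla\theta|$.
\item At infinity, $|\theta-dx|\to0$ and $\lambda\to1$ in the chosen end, and $\lambda\to0$ in the other ends.
\item $\nabla\theta\in L^2\cap L^\infty$, and $N(\nabla\theta)\le C\big(m(g)\int_M|\Rm_g|^2\big)^{1/6}$.
\end{enumerate}
\end{prop}

\begin{proof}
The quaternion norm is multiplicative, which gives $|\theta(v)|=\lambda|v|$; the bound on $d\lambda$ is then Kato's inequality. Item (2) follows from \eqref{decay}. By the Leibniz rule, $|\nabla\theta|\le C|\psi||\nabla\psi|\le C|\nabla\psi|$. So (3) follows from Theorem \ref{witten}, \eqref{decay} and Lemma \ref{L4}.
\end{proof}

\section{Propagating charts from infinity}\label{sec:charts}

\begin{defn}
A \emph{$\tau$-chart} on an open set $\Omega\subset M$ is an injective smooth map $F:\Omega\to\R^3$ such that $|dF-\theta|\le\tau$ and $\lambda\ge1-\tau$ on $\Omega$.
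\end{defn}

This section is devoted to the following statement.

\begin{prop}\label{key}
There are universal constants $\delta_0,C_1>0$ such that if $N(\nabla\theta)\le\delta\le\delta_0$, then every compact subset of $M$ lies in the domain of a $C_1\delta$-chart.
\end{prop}

Fix $\kappa=\frac1{100}$. For $a\in\R^3$, let $X_a$ be the vector field dual to the $1$-form $a\cdot\theta$, so that $|X_a|=\lambda|a|$ and $\theta(X_a)=\lambda^2a$. A $\kappa$-chart $F$ satisfies
\begin{equation}\label{chart}
(1-2\kappa)|v|\le|dF(v)|\le(1+\kappa)|v|,\qquad|dF(X_a)-a|\le3\kappa|a| .
\end{equation}
In particular, it is a diffeomorphism onto an open set.

A \emph{control} is a measurable map $a:[0,\infty)\to B_{1/3}$. Its \emph{trajectories} are the solutions of $\gamma'(t)=X_{a(t)}(\gamma(t))$, and we denote by $\Phi^a_t$ the corresponding flow. Set $K:=1+2\sup|\nabla\theta|$, a finite number which depends on $M$. Since $M$ is complete, $|X_{a(t)}|\le\frac43$ and $|\nabla X_{a(t)}|\le K$, the map $\Phi^a_t$ is defined on $M$ for all $t\ge0$ and is $e^{Kt}$-Lipschitz.

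Choose $L>1$ so large that $x$ is a $\kappa$-chart on the half-space $H:=\{x_3>L\}$ of the chosen end. Let $f$ be the Lipschitz function equal to $x_3-L$ on $H$ and to $0$ elsewhere. By \eqref{chart}, $f$ increases at rate at least $\frac12$ along trajectories in $H$. It is therefore non-decreasing along all trajectories. For $t\ge0$, define
\[
h_t(p):=\inf_{a}f(\Phi^a_t(p)),\qquad\Omega_t:=\{h_t>0\},
\]
where the infimum is over all controls. Each $h_t$ is Lipschitz, so $\Omega_t$ is open, and $\Omega_0=H$. Concatenating controls and using the monotonicity of $f$, we get $h_t\circ\Phi^a_s\ge h_{t+s}\ge h_t$. Hence
\begin{equation}\label{nested}
\Omega_t\subset\Omega_{t+s}\quad\text{and}\quad\Phi^a_s(\Omega_{t+s})\subset\Omega_t\qquad\text{for all } s,t\ge0\text{ and all controls }a.
\end{equation}
In particular, a trajectory starting in $\Omega_t$ never leaves $\Omega_t$. It lies in $H$ from time $t$ on and then goes to infinity, so $\lambda\to1$ along it.

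We first show that charts on $\Omega_t$ improve themselves.

\begin{lem}\label{improve}
There is a universal constant $C_1$ such that, if $N(\nabla\theta)\le\delta\le\delta_0:=\kappa/(2C_1)$ and $\Omega_t$ has a $\kappa$-chart, then $\Omega_t$ has a $C_1\delta$-chart.
\end{lem}

\begin{proof}
Let $F$ be the $\kappa$-chart and $U:=F(\Omega_t)$. For $b\in B_{1/4}$, consider the vector field $(dF)^{-1}b$ on $\Omega_t$. At each point it equals $X_a$ for a unique $a\in\R^3$. By \eqref{chart} we have $|a-b|\le3\kappa|a|$, which forces $a\in B_{1/3}$. So the forward integral curves of $(dF)^{-1}b$ are trajectories. Trajectories exist for all time and never leave $\Omega_t$, so these integral curves exist for all positive times. Their images under $F$ are the rays $y+rb$. Thus $U$ satisfies \eqref{conecond}, and $\lambda\circ F^{-1}$ tends to $1$ along these rays.

Apply Lemma \ref{cone}(2) to $\lambda\circ F^{-1}$, and Lemma \ref{cone}(3) to the three components of $(F^{-1})^*\theta$. Since $F$ is injective and satisfies \eqref{chart}, the $L^2(U)$ and $L^4(U)$ norms of their exterior derivatives are at most $C$ times the corresponding norms of $\nabla\theta$ on $M$. We obtain a smooth map $G:\Omega_t\to\R^3$ such that
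\[
|dG-\theta|\le C_1\delta\quad\text{and}\quad\lambda\ge1-C_1\delta\quad\text{on }\Omega_t,
\]
with $C_1$ universal. As $C_1\delta\le\kappa$, the differential of $G\circ F^{-1}$ is within $3\kappa$ of the identity. By Lemma \ref{cone}(1),
\[
|G\circ F^{-1}(y)-G\circ F^{-1}(y')|\ge(1-27\kappa)|y-y'|\quad\text{for } y,y'\in U,
\]
so $G$ is injective.
\end{proof}

For the rest of this section, assume that $N(\nabla\theta)\le\delta\le\delta_0$, so that $C_1\delta\le\kappa/2$.

\begin{lem}\label{extend}
Every $\Omega_t$ has a $C_1\delta$-chart.
\end{lem}

\begin{proof}
Let $\Phi_s$ be the flow of $X:=X_{e_3}$, and fix $s>0$ with $e^{Ks}\le1+\kappa/4$. The Lie derivative $(\mathcal L_X\theta)(v)=(\nabla_X\theta)(v)+\theta(\nabla_vX)$ has norm at most $K$. Therefore
\[
|\Phi_s^*\theta-\theta|\le e^{Ks}-1\le\tfrac\kappa4,\qquad|\lambda\circ\Phi_s-\lambda|\le Ks\le\tfrac\kappa4 .
\]
Suppose that $G$ is a $C_1\delta$-chart on $\Omega_t$. By \eqref{nested}, $G\circ\Phi_s$ is defined and injective on $\Omega_{t+s}$. There we have $\lambda\ge1-\kappa$ and
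\[
|d(G\circ\Phi_s)-\theta|\le\tfrac\kappa2e^{Ks}+\tfrac\kappa4\le\kappa .
\]
So $\Omega_{t+s}$ has a $\kappa$-chart, and by Lemma \ref{improve} it has a $C_1\delta$-chart. The set $\Omega_0=H$ has the $\kappa$-chart $x$, hence a $C_1\delta$-chart. Since $s$ does not depend on $t$, induction gives a $C_1\delta$-chart on $\Omega_{ks}$ for all integers $k\ge0$, and we conclude by restriction.
\end{proof}

\begin{lem}\label{exhaust}
The sets $\Omega_t$ cover $M$.
\end{lem}

\begin{proof}
Fix $p_0\in H$ with $f(p_0)=1$. Given $p\in M$, join $p_0$ to $p$ by a path $\Gamma$ of length $\ell>0$, and set $T:=20\ell$. By Lemma \ref{extend}, there is a $\kappa$-chart $F$ on $\Omega_T$ with $F(p_0)=0$.

Let $b\in B_{1/2}$. On $H$ we have $|dx-dF|\le2\kappa$, so the derivative of $f$ along $(dF)^{-1}b$ is at least $\frac12-4\kappa>0$. The integral curve of this bounded vector field starting at $p_0$ thus stays in $\{f\ge1\}$, which is closed in $M$ and contained in $\Omega_T$. So it exists for all positive times, and
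\begin{equation}\label{wide}
Tb\in F(\{f\ge1\})\quad\text{for all } b\in B_{1/2}.
\end{equation}

Now let $q$ be a point of $\Gamma$ such that the arc from $p_0$ to $q$ lies in $\Omega_T$. Then $|F(q)|\le2\ell=T/10$. A trajectory $\gamma$ starting at $q$ stays in $\Omega_T$, and $(F\circ\gamma)'\in B_{2/5}$ by \eqref{chart}. Hence $F(\gamma(T))/T\in B_{1/2}$. By \eqref{wide} and the injectivity of $F$, we get $f(\gamma(T))\ge1$. This proves that $h_T(q)\ge1$.

In other words, the continuous function $h_T$ is at least $1$ along $\Gamma$ for as long as it stays positive. It therefore never vanishes on $\Gamma$, and $p\in\Omega_T$.
\end{proof}

Since the open sets $\Omega_t$ increase with $t$, Proposition \ref{key} follows from Lemmas \ref{extend} and \ref{exhaust}.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\delta:=c^{1/6}C_0\,\epsilon$, where $C_0$ is the constant in Proposition \ref{coframe}(3), so that $N(\nabla\theta)\le\delta$. If $c$ is small then $\delta\le\delta_0$, and Proposition \ref{key} gives
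\[
1-C_1\delta\le\lambda\le1\quad\text{on }M .
\]
By Proposition \ref{coframe}(2), $M$ has only one end.

Choose $r>1$ so large that $|\theta-dx|\le\delta$ on $\{|x|\ge r\}$. The set $M\setminus\{|x|>2r\}$ is compact, so it lies in the domain of a $C_1\delta$-chart $F$. On the annulus $\{r\le|x|\le2r\}$ we have $|dF-dx|\le C\delta$, and any two points of this annulus are joined in it by a path of length at most $Cr$. After adding a constant to $F$, we may assume that $|F-x|\le C\delta r$ there. Let $\chi:M\to[0,1]$ be a smooth function with $|d\chi|\le C/r$, equal to $1$ outside $\{|x|>r\}$ and to $0$ on $\{|x|\ge2r\}$. Define
\[
\phi:=\chi F+(1-\chi)x:M\to\R^3 .
\]
Then
\[
d\phi-\theta=\chi(dF-\theta)+(1-\chi)(dx-\theta)+(F-x)\,d\chi
\]
has norm at most $C\delta$. Since $|\theta(v)|=\lambda|v|$, it follows that
\[
(1-C\delta)g\le\phi^*\gE\le(1+C\delta)g .
\]
We fix $c$ so small that $C\delta\le\epsilon/2$. Then $\phi^*\gE$ is a complete Riemannian metric, for which $\phi$ is a local isometry to $\R^3$. So $\phi$ is a covering map, hence a diffeomorphism.
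\end{proof}

\begin{rmk}\label{rate}
The weaker hypothesis $m(g)\int_M|\Rm_g|^2\le c'\epsilon^4$ suffices, for a universal $c'>0$. Indeed, if $c'$ is small, Theorem \ref{main} with $\epsilon=\frac12$ shows that the Euclidean Sobolev inequality holds on $M$ with a universal constant. Together with Kato's inequality and Lemma \ref{L4}, this gives $\|\nabla\theta\|_{L^6}\le C\|\nabla\psi\|_{L^6}\le C\|\Rm_g\|_{L^2}$. Using \eqref{holder} with $p\in\{2,6\}$, we see that Lemma \ref{cone} also holds with $L^6$ in place of $L^4$ and with $N(\omega)=\|\omega\|_{L^2}^{1/2}\|\omega\|_{L^6}^{1/2}$. For this choice, $N(\nabla\theta)\le C\big(m(g)\int_M|\Rm_g|^2\big)^{1/4}$, and the arguments of Sections \ref{sec:charts} and \ref{sec:proof} apply as before.
\end{rmk}

\end{document}
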